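\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bm}{\mathbf{m}}

\title{Vertex Spines of the Discrete Torus in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bollob\'as, Kindler, Leader and O'Donnell asked how many vertices have to be deleted from the nearest-neighbor torus $\Z_m^d$ in order to destroy all topologically nontrivial cycles. We show that the answer is of order $\min\{m,\log(2d)\}\,m^{d-1}$, uniformly in $m\geq 3$ and $d\geq 1$. This replaces the factor $\sqrt d$ in the upper bound of Alon and Klartag by a logarithm and provides a matching lower bound. We also determine the order for tori with unequal sides and for tori in which a step may change up to $k$ coordinates. For an associated isoperimetric problem we find the exact asymptotic constant.
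\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is concerned with the cheapest way of cutting a discrete torus of high dimension open. Consider the graph with vertex set $\Z_m^d$ in which two vertices are adjacent if they differ by $\pm1$ in one coordinate and agree in all others. A set of vertices is called a \emph{spine} if it meets every cycle that winds around the torus. The union of $d$ coordinate hyperplanes is a spine with at most $dm^{d-1}$ vertices. On the other hand, there are $m^{d-1}$ disjoint cycles parallel to the first axis, so every spine has at least $m^{d-1}$ vertices. Which function of $d$ is the correct coefficient of $m^{d-1}$? The question goes back to Bollob\'as, Kindler, Leader and O'Donnell~\cite{BKLO}, who obtained the upper bound $O(d^{\log_2(3/2)})$. Alon and Klartag~\cite{AK} improved it to $O(\sqrt d)$. We shall prove that the answer is $\log d$, up to absolute constants, whenever $m\geq\log d$.

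The logarithm has a simple informal explanation. Deleting a diagonal hyperplane $\pm x_1\pm\dots\pm x_d=\mathrm{const}$ costs no more than deleting a coordinate hyperplane, although it obstructs all $d$ directions at once. It is therefore natural to cut the torus into pieces resembling $\ell^1$-balls. In a high-dimensional $\ell^1$-ball whose boundary layer is a small fraction $\beta$ of its volume, the coordinates of a random point behave like independent variables with weights $e^{-\beta|x|}$. The largest of them is about $\beta^{-1}\log d$. Thus, most of the ball fits into a cube of side $m$ once $\beta$ exceeds $2m^{-1}\log d$.

The lower bound is the harder part. The volume of the pieces gives too little information, since an $\ell^1$-ball of volume $m^d$ has a boundary layer of relative size $O(1/m)$. We shall use instead that a piece is disjoint from its translates by the periods of the torus, and combine this with Pl\"unnecke's inequality. Before this can be done, one has to find a piece with a small boundary. This is not automatic, because a deleted vertex may border on as many as $2d$ pieces. We overcome this difficulty by an entropy inequality for midpoints, which holds in every finite abelian Cayley graph.

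Section~\ref{sec:spines} contains the results on spines. In Section~\ref{sec:iso} we relate spines to an isoperimetric problem and state the asymptotic solution of the latter. The upper bounds are proved in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}. Standard tools are recalled in the appendices. Earlier work is discussed in Remarks~\ref{rem:biblio} and~\ref{rem:methods}.

\section{The size of the smallest spine}\label{sec:spines}

\subsection{The nearest-neighbor torus}

We begin with notation that covers all graphs considered below. Let $\bm=(m_1,\dots,m_d)$ be a vector of integers $m_j\geq3$, and put
\[
\Lambda:=m_1\Z\times\dots\times m_d\Z,\qquad \T:=\Z^d/\Lambda .
\]
For $k\in\{1,\dots,d\}$ let
\[
B_k:=\{b\in\{-1,0,1\}^d:\|b\|_1\leq k\}.
\]
Two vertices of $\Z^d$, or of a quotient of $\Z^d$, are \emph{adjacent} if their difference is represented by an element of $B_k\setminus\{0\}$. In $\T$ this representative is unique, and we call it the \emph{step} from one vertex to the other. A closed walk in $\T$ is \emph{nontrivial} if the sum of its steps, computed in $\Z^d$, is not zero. A set $S\subset\T$ is a \emph{spine} if it meets every nontrivial closed walk or, equivalently, every nontrivial cycle. The object of our study is
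\[
s_k(\bm):=\min\left\{\frac{|S|}{|\T|}: S\text{ is a spine}\right\}.
\]
If all sides are equal to $m$, we write $s_k(m,d)$. The graph of Section~\ref{sec:intro} corresponds to $k=1$. Logarithms are natural unless a base is indicated, and $e_1,\dots,e_d$ is the standard basis of $\Z^d$.

\begin{theorem}\label{theo:main}
For all $m\geq3$ and $d\geq1$,
\[
\frac13\left(1-(2d)^{-1/m}\right)\leq s_1(m,d)\leq 1-(2d)^{-10/m}.
\]
In particular, the smallest spine $S$ of the nearest-neighbor torus $\Z_m^d$ satisfies
\[
\frac15\min\{m,\log(2d)\}\,m^{d-1}\leq |S|\leq 10\min\{m,\log(2d)\}\,m^{d-1}.
\]
\end{theorem}

\begin{example}[Spines of vanishing density]
Let $m=m(d)$ and $d\to\infty$. By Theorem~\ref{theo:main}, all nontrivial cycles can be destroyed by deleting a vanishing fraction of the vertices if and only if $m/\log d\to\infty$.
\end{example}

\begin{example}[Fractional spines]
A nontrivial cycle has at least $m$ vertices, so the constant weight $1/m$ gives it total weight at least $1$. Together with the $m^{d-1}$ disjoint cycles mentioned above, this shows that the linear programming relaxation of the problem has value exactly $m^{d-1}$. Hence, the integrality gap is of order $\min\{m,\log(2d)\}$.
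\end{example}

\subsection{Steps changing several coordinates}

At the opposite extreme $k=d$, it is known that $s_d(m,d)=1-(1-1/m)^d$; see~\cite{BKLO}. The next theorem describes the whole range between the two extremes. Its special case $k=1$ is Theorem~\ref{theo:main}.

\begin{theorem}\label{theo:k}
Let $m\geq3$ and $1\leq k\leq d$, and put $u:=\frac km\log\frac{2d}k$. Then,
\[
\frac13\left(1-e^{-u}\right)\leq s_k(m,d)\leq 1-e^{-10u}.
\]
\end{theorem}

\subsection{Tori with unequal sides}

\begin{theorem}\label{theo:unequal}
Let $3\leq m_1\leq\dots\leq m_d$, and put $u:=\max_{1\leq j\leq d}\frac{\log(2j)}{m_j}$. Then,
\[
\frac13\left(1-e^{-u}\right)\leq s_1(\bm)\leq 1-e^{-12u}.
\]
\end{theorem}

The upper bounds in these theorems are proved in Section~\ref{subsec:upper_final}, and the lower bounds in Section~\ref{subsec:lower_final}.

\begin{rem}[Bibliographic comments]\label{rem:biblio}
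For $k=d$, a nearly tight lower bound is due to Saks, Samorodnitsky and Zosin~\cite{SSZ}. The exact value was found in~\cite{BKLO}, and Alon and Feldheim~\cite{AF} derived it from the Brunn--Minkowski inequality. Two related problems ask for the least number of \emph{edges} to be deleted when $k=d$, and for the least area of a spine in the continuous torus. Their connection with parallel repetition was established by Feige, Kindler and O'Donnell~\cite{FKO}. Upper bounds with the factor $\sqrt d$ follow from the work of Raz~\cite{Raz} and of Kindler, O'Donnell, Rao and Wigderson~\cite{KORW}. For the continuous torus this order is optimal by the isoperimetric inequality. Alon and Klartag~\cite{AK} obtained these bounds, together with $s_1(m,d)=O(\sqrt d/m)$, from Cheeger inequalities. We are not aware of an earlier improvement of their estimate for $s_1(m,d)$, or of an earlier lower bound showing that $m\,s_1(m,d)$ is unbounded.
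\end{rem}

\section{An isoperimetric problem}\label{sec:iso}

Call a nonempty set $A\subset\Z^d$ \emph{admissible} if its elements are pairwise incongruent modulo $\Lambda$. Such a set has at most $|\T|$ elements. Define
\[
h_k(\bm):=\min\left\{\log\frac{|A+B_k|}{|A|}:A\text{ is admissible}\right\},
\]
and write $h_k(m,d)$ in the case of equal sides. All our lower bounds for spines come from the following comparison. Note that its constant does not depend on the degree of the graph.

\begin{theorem}\label{theo:comparison}
For all $\bm$ and $k$,
\[
s_k(\bm)\geq\frac13\left(1-e^{-h_k(\bm)}\right).
\]
\end{theorem}

For the nearest-neighbor torus we can determine $h_1$ asymptotically. It turns out that the truncated $\ell^1$-balls suggested in Section~\ref{sec:intro} are optimal to first order.

\begin{theorem}\label{theo:sharp}
There is an absolute constant $C$ such that, for all $m\geq3$ and $d\geq3$,
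\[
\frac{\log d-3\log\log d-C}{\lceil m/2\rceil}\leq h_1(m,d)\leq\frac{\log d+\log\log d+C}{\lfloor m/2\rfloor}.
\]
The right-hand side is also an upper bound for $s_1(m,d)$. In particular, $h_1(m,d)\sim 2m^{-1}\log d$ whenever $m,d\to\infty$.
\end{theorem}

If $m/\log d\to\infty$, then $h_1(m,d)\to0$, and Theorems~\ref{theo:comparison} and~\ref{theo:sharp} give the following refinement of Theorem~\ref{theo:main}.

\begin{cor}\label{cor:constants}
If $d\to\infty$ and $m/\log d\to\infty$, then
\[
\left(\frac23-o(1)\right)\frac{\log d}{m}\leq s_1(m,d)\leq(2+o(1))\frac{\log d}{m}.
\]
\end{cor}

We do not determine the exact asymptotic constant for $s_1(m,d)$ itself.

\begin{rem}[Origin of the methods]\label{rem:methods}
The construction of a spine from random translates of a set with small boundary (Lemma~\ref{lem:carving}) is that of Alon and Klartag~\cite{AK}; see also~\cite{Raz,KORW}. They also obtain the set as a level set of a function on the cube. What is new in our upper bound is the choice of this function, together with a direct estimate of the boundary in place of Cheeger's inequality. Logarithmic losses of a similar kind are familiar from the region growing method~\cite{GVY}. The use of Pl\"unnecke's inequality for isoperimetric estimates in lattices goes back to Ruzsa~\cite{Ruzsa}. Proposition~\ref{prop:midpoints} is a relative of the discrete Brunn--Minkowski and displacement convexity inequalities of Ollivier and Villani~\cite{OV} and Samson~\cite{Samson}, which bound the entropy of midpoints between two sets or measures. Entropy-optimal measures on paths are also used in~\cite{Samson}. Our version deals with arbitrarily many sets at once and is proved below from scratch.
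\end{rem}

\section{Proofs: The upper bounds}\label{sec:upper}

Throughout the proofs we write $B:=B_k$. Put $\ell_j:=\lfloor m_j/2\rfloor$, and note that $\ell_j\geq m_j/3$. Consider the boxes
\[
Q:=\{x\in\Z^d:|x_j|\leq \ell_j-1\text{ for all }j\},\qquad
Q^+:=\{x\in\Z^d:|x_j|\leq \ell_j\text{ for all }j\}.
\]
The $j$-th coordinate takes $2\ell_j-1\leq m_j-1$ values on $Q$. Hence, every nonempty subset of $Q$ is admissible, and the image of $Q$ in $\T$ omits at least one residue in each coordinate.

\subsection{Truncated $\ell^1$-balls}

\begin{lemma}\label{lem:ball}
Let $\beta>0$ satisfy $e^{\beta \ell_j}>2$ for all $j$. Then, there is a nonempty set $A\subset Q$ such that
\begin{equation}\label{eq:Psi}
\log\frac{|A+B|}{|A|}\leq\Psi(\beta):=\beta\Bigg(k+\sum_{j=1}^d\frac1{e^{\beta \ell_j}-2}\Bigg).
\end{equation}
\end{lemma}

\begin{proof}
Let $f(x):=e^{-\beta\|x\|_1}$ and $A_t:=\{x\in Q:f(x)>t\}$ for $0<t<1$. These sets contain the origin. A step changes $\|x\|_1$ by at most $k$, so that
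\[
A_t+B\subset\{x\in Q^+:e^{k\beta}f(x)>t\}.
\]
Integration over $t$ gives
\[
\int_0^1|A_t|\,\mathrm dt=\sum_{x\in Q}f(x),\qquad
\int_0^1|A_t+B|\,\mathrm dt\leq e^{k\beta}\sum_{x\in Q^+}f(x).
\]
Both sums factorize. Put $\theta:=e^{-\beta}$ and $\tau_j:=\theta^{\ell_j}<1/2$. Since $\sum_{|i|\leq \ell_j-1}\theta^{|i|}=(1+\theta-2\tau_j)/(1-\theta)$, there is a $t$ such that
\[
\frac{|A_t+B|}{|A_t|}\leq e^{k\beta}\prod_{j=1}^d\left(1+\frac{2\tau_j(1-\theta)}{1+\theta-2\tau_j}\right).
\]
Now $1+\theta-2\tau_j\geq(1+\theta)(1-2\tau_j)$ and $2(1-\theta)/(1+\theta)=2\tanh(\beta/2)\leq\beta$. Therefore, the $j$-th factor is at most $\exp(\beta\tau_j/(1-2\tau_j))$, which proves~\eqref{eq:Psi}.
\end{proof}

\subsection{Random translates}

\begin{lemma}\label{lem:carving}
For every nonempty $A\subset Q$ we have $s_k(\bm)\leq1-|A|/|A+B|$.
\end{lemma}

\begin{proof}
Let $K$ and $K^+$ be the images of $A$ and $A+B$ in $\T$. Then, $K\subset K^+$, $|K|=|A|$ and $|K^+|\leq|A+B|$. Order the elements of $\T$ uniformly at random. For $x\in\T$ let $t(x)$ be the first $t$ with $x\in t+K^+$, and put
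\[
S:=\{x\in\T:x\notin t(x)+K\}.
\]
Since $t(x)$ is uniformly distributed on $x-K^+$, we have $\PP[x\in S]=1-|K|/|K^+|$. Thus, for some ordering the density of $S$ is at most $1-|A|/|A+B|$.

It remains to check that $S$ is always a spine. Let $x,y\notin S$ be adjacent. Then, $y\in t(x)+K^+$, so $t(y)$ does not come after $t(x)$. By symmetry, $t(x)=t(y)$. Consequently, a closed walk avoiding $S$ stays in one translate of $K$, and it omits a residue in each coordinate. A step changes each coordinate by at most $1$, so the walk is trivial.
\end{proof}

\subsection{The upper bounds in Theorems~\ref{theo:main}, \ref{theo:k}, \ref{theo:unequal} and~\ref{theo:sharp}}\label{subsec:upper_final}

By Lemmas~\ref{lem:ball} and~\ref{lem:carving},
\[
h_k(\bm)\leq\Psi(\beta),\qquad s_k(\bm)\leq1-e^{-\Psi(\beta)}\leq\Psi(\beta),
\]
and we only need to choose $\beta$.

\medskip\noindent
\emph{Theorems~\ref{theo:main} and~\ref{theo:k}.} Let $\ell=\lfloor m/2\rfloor$ and define $\beta$ by $e^{\beta \ell}=2+d/k$. Since $\log(2+y)\leq\log(3y)\leq(\log_23)\log(2y)$ for $y\geq1$, we obtain
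\[
\Psi(\beta)=2k\beta\leq\frac{6k}{m}\log\left(2+\frac dk\right)\leq(6\log_23)\,u\leq10u .
\]

\noindent
\emph{Theorem~\ref{theo:unequal}.} Take $\beta=6u$. Then, $\beta \ell_j\geq2\log(2j)$ for all $j$, and
\[
\Psi(\beta)\leq6u\Bigg(1+\sum_{j\geq1}\frac1{4j^2-2}\Bigg)\leq6u\left(1+\frac{\pi^2}{12}\right)\leq12u .
\]

\noindent
\emph{Theorem~\ref{theo:sharp}.} Define $\beta$ by $e^{\beta \ell}=2+d\log d$. Then,
\[
\ell\,\Psi(\beta)=\left(1+\frac1{\log d}\right)\log(2+d\log d)\leq\log d+\log\log d+C.
\]
This completes the proof of the upper bounds. \hfill$\Box$

\section{Proofs: The lower bounds}\label{sec:lower}

\subsection{General strategy}

Lift a spine to $\Z^d$. The components of its complement are admissible, but their boundaries may overlap heavily. In Section~\ref{subsec:midpoints} we show that one can push the components apart, so that their neighborhoods become disjoint, while at most tripling the density of the spine. Then, one of the trimmed components has a small boundary, which is Theorem~\ref{theo:comparison}. By Pl\"unnecke's inequality, this trimmed component contains a set \emph{all} of whose neighborhoods grow slowly. In Sections~\ref{subsec:lower_final} and~\ref{subsec:sharp} we show that admissibility limits how slow this growth can be. We write $H$ for the Shannon entropy and $I$ for the mutual information; see Appendix~\ref{app:entropy}.

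\subsection{An inequality for midpoints}\label{subsec:midpoints}

We need the following coupling.

\begin{lemma}\label{lem:coupling}
Let $p$ be a probability measure on a finite set which is partitioned into classes of mass at most $1/2$. Then, there are random variables $V$ and $V'$, both with law $p$, which a.s.\ lie in different classes and satisfy $I(V;V')\leq\log2$.
\end{lemma}

\begin{proof}
Discard the classes of mass zero. As long as there are at least four classes, the two lightest have total mass at most $1/2$, and we merge them. Hence, we may assume that there are two or three classes. We first choose a pair $(J,J')$ of distinct classes with the correct marginals. Given this pair, we sample $V$ and $V'$ independently from $p$ conditioned on $J$ and on $J'$, respectively. Then, $I(V;V')=I(J;J')$.

If there are two classes, both have mass $1/2$ and $I(J;J')=\log2$. Suppose that there are three, with masses $p_1,p_2,p_3$. Put $x_r:=1/2-p_r\geq0$ and
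\[
\PP[J=i,J'=j]:=x_r\qquad\text{whenever }\{i,j,r\}=\{1,2,3\}.
\]
The marginals are correct because $p_i=x_j+x_r$. The same relation gives the identity
\[
p_1p_2p_3=x_1^2p_1+x_2^2p_2+x_3^2p_3+2x_1x_2x_3 .
\]
By Jensen's inequality,
\[
e^{I(J;J')}\leq\sum_{i\neq j}\frac{\PP[J=i,J'=j]^2}{p_ip_j}
=2\,\frac{x_1^2p_1+x_2^2p_2+x_3^2p_3}{p_1p_2p_3}\leq2 . \qedhere
\]
\end{proof}

Let $G$ be a finite abelian group and let $D=-D\subset G\setminus\{0\}$. Two elements of $G$ are adjacent if their difference lies in $D$. Fix a set $S\subset G$. A \emph{crossing} is a triple $(v,z,v')$ such that $z$ is adjacent to both $v$ and $v'$, and the endpoints $v,v'$ lie in different components of the graph induced on $G\setminus S$. The midpoint $z$ of a crossing necessarily belongs to $S$. In the next proposition, different crossings are allowed to share their midpoint.

\begin{prop}\label{prop:midpoints}
If there are $\nu$ crossings whose $2\nu$ endpoints are all distinct, then $|S|\geq\nu$.
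\end{prop}

\begin{proof}
Assume that $\nu\geq1$ and let $W$ be the set of the $2\nu$ endpoints. Consider all random crossings $(V,Z,V')$ such that both $V$ and $V'$ are uniformly distributed on $W$. One example is obtained by choosing one of the given crossings uniformly and reversing it with probability $1/2$. The laws of such random crossings form a nonempty compact convex set. The entropy is strictly concave, so it has a unique maximizer on this set. From now on, $(V,Z,V')$ has this maximizing law. Denote its two steps by
\[
\xi:=Z-V,\qquad\zeta:=V'-Z .
\]

\medskip\noindent
\emph{Step 1: Symmetries.} The involutions
\[
(v,z,v')\mapsto(v',z,v),\qquad(v,z,v')\mapsto(v,\,v+v'-z,\,v')
\]
map crossings to crossings. Indeed, the second one takes the same two steps in the opposite order, which is possible because $G$ is abelian. Both involutions preserve the entropy and the uniform laws of the endpoints. By uniqueness, the maximizer is invariant under both. Thus, $(Z,\xi)$ has the same law as $(Z,-\zeta)$, and $(V,\xi)$ has the same law as $(V,\zeta)$. In particular,
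\begin{equation}\label{eq:symmetries}
H(\zeta\mid Z)=H(\xi\mid Z),\qquad H(\zeta\mid V)=H(\xi\mid V).
\end{equation}

\medskip\noindent
\emph{Step 2: The endpoints are almost independent given the midpoint.} Fix $z$ with $\PP[Z=z]>0$. By Step~1, $V$ and $V'$ have the same conditional law $p_z$ given $Z=z$. They lie in different components, so $p_z$ gives mass at most $1/2$ to every component. Replace the conditional law of $(V,V')$ given $Z=z$ by the coupling from Lemma~\ref{lem:coupling}, with the components as classes. The result is again a random crossing, and the laws of $(V,Z)$ and $(V',Z)$ are unchanged. We have
\[
H(V,Z,V')=H(Z)+H(V\mid Z)+H(V'\mid Z)-I(V;V'\mid Z),
\]
and the replacement cannot increase the left-hand side. Performing it for all $z$, we conclude that the maximizer satisfies
\begin{equation}\label{eq:information}
I(V;V'\mid Z)\leq\log2 .
\end{equation}

\medskip\noindent
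\emph{Step 3: The entropy of the midpoint.} By~\eqref{eq:symmetries} and~\eqref{eq:information},
\[
H(\xi\mid V)=H(\zeta\mid V)\geq H(\zeta\mid V,Z)=H(\zeta\mid Z)-I(V;V'\mid Z)\geq H(\xi\mid Z)-\log2 .
\]
Expanding $H(V,Z)$ in two ways gives $H(Z)+H(\xi\mid Z)=H(V)+H(\xi\mid V)$. Since $Z$ takes values in $S$, it follows that
\[
\log|S|\geq H(Z)\geq H(V)-\log2=\log\nu . \qedhere
\]
\end{proof}

\begin{cor}\label{cor:trimming}
Suppose that $\sigma:=|S|/|G|<1/3$, and put $D_0:=D\cup\{0\}$. Then, some component of $G\setminus S$ contains a nonempty set $A$ with $|A+D_0|\leq|A|/(1-3\sigma)$.
\end{cor}

\begin{proof}
Take a maximal family of crossings with distinct endpoints, and let $W$ be the set of these endpoints. By Proposition~\ref{prop:midpoints}, $|W|\leq2|S|$. For each component $K$ of $G\setminus S$ put $A_K:=K\setminus W$.

We claim that the sets $A_K+D_0$ are pairwise disjoint. Otherwise, there are $v\in A_K$ and $v'\in A_{K'}$, with $K\neq K'$, at graph distance at most $2$. They are neither equal nor adjacent, so they are the endpoints of a crossing. This contradicts the maximality of the family. Hence,
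\[
\sum_K|A_K+D_0|\leq|G|,\qquad\sum_K|A_K|=|G|-|S|-|W|\geq(1-3\sigma)|G|,
\]
and one of the nonempty sets $A_K$ has the required property.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:comparison}}

Let $S\subset\T$ be a spine of density $\sigma$. We may assume that $\sigma<1/3$. Let $\widehat S$ be the preimage of $S$ in $\Z^d$. A path in $\Z^d\setminus\widehat S$ joining two distinct congruent points would project to a nontrivial closed walk avoiding $S$. Therefore, every component $\widehat K$ of $\Z^d\setminus\widehat S$ is admissible. In particular, $|\widehat K|\leq|\T|$, and the $\ell^\infty$-diameter of $\widehat K+B$ is at most $|\T|+1$.

Put $N:=2|\T|$ and $G:=\Z^d/N\Z^d$. Since $N\Z^d\subset\Lambda$, the set $\widehat S$ is the preimage of a set $S_G\subset G$ of density $\sigma$. Paths in $G\setminus S_G$ lift to $\Z^d\setminus\widehat S$, so every component of $G\setminus S_G$ is the image of some $\widehat K$. Moreover, the projection onto $G$ is injective on $\widehat K+B$, because $N>|\T|+1$.

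Apply Corollary~\ref{cor:trimming} to $G$ and $S_G$, with $D$ being the image of $B\setminus\{0\}$, and lift the resulting set to the corresponding $\widehat K$. We obtain an admissible set $A$ with $|A+B|\leq|A|/(1-3\sigma)$. Thus, $e^{-h_k(\bm)}\geq1-3\sigma$, as claimed. \hfill$\Box$

\subsection{The lower bounds in Theorems~\ref{theo:main}, \ref{theo:k} and~\ref{theo:unequal}}\label{subsec:lower_final}

Write $h:=h_k(\bm)$, and let $tB$ denote the $t$-fold sumset of $B$, with $0B=\{0\}$. We apply Pl\"unnecke's inequality (Theorem~\ref{theo:plunnecke} in Appendix~\ref{app:plunnecke}) to a minimizer in the definition of $h$. It yields an admissible set $X$ such that
\begin{equation}\label{eq:slow_growth}
|X+tB|\leq e^{ht}|X|,\qquad t=0,1,2,\dots
\end{equation}
The translates $X+\lambda$, $\lambda\in\Lambda$, are pairwise disjoint. Those with $\lambda\in tB$ are contained in $X+tB$. Hence,
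\begin{equation}\label{eq:lattice_points}
h\geq\frac1t\log|\Lambda\cap tB|,\qquad t\in\N .
\end{equation}

In the setting of Theorem~\ref{theo:k}, take $t=m$. The set $\Lambda\cap tB$ contains the vector $m\cdot b$ for every $b\in B$, and $|B|\geq2^k\binom dk\geq(2d/k)^k$. T herefore, $h\geq u$.

In the setting of Theorem~\ref{theo:unequal}, take $t=m_j$. The set $\Lambda\cap tB$ contains the $2j$ vectors $\pm m_ie_i$, $i\leq j$. Maximizing over $j$ in~\eqref{eq:lattice_points} gives $h\geq u$ again.

In both cases, Theorem~\ref{theo:comparison} completes the proof. Finally, the second display in Theorem~\ref{theo:main} follows from the first one because $\frac35\min\{1,y\}\leq1-e^{-y}\leq\min\{1,y\}$ for $y\geq0$. \hfill$\Box$

\subsection{The lower bound in Theorem~\ref{theo:sharp}}\label{subsec:sharp}

For $k=1$, inequality~\eqref{eq:lattice_points} with $t=m$ gives only half of the correct constant. We recover the other half by letting two neighboring translates grow towards each other. For a summable function $f:\Z^d\to(0,\infty)$, denote its periodization by $\bar f(y):=\sum_{n\in\Z^d}f(y+mn)$.

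\begin{lemma}\label{lem:overlap}
Let $f:\Z^d\to(0,\infty)$ be summable, and suppose that $\log f$ is $\gamma$-Lipschitz with respect to $\|\cdot\|_1$. Then,
\[
d\,e^{-\gamma\lceil m/2\rceil}\sum_yf(y)\leq\sum_yf(y)\log\frac{\bar f(y)}{f(y)} .
\]
\end{lemma}

\begin{proof}
Every probability distribution $(q_i)_{i\in\Z}$ satisfies
\begin{equation}\label{eq:one_dim}
H(q)\geq-\log\max_iq_i\geq1-\max_iq_i\geq\sum_i\min\{q_i,q_{i+1}\}.
\end{equation}
For the last inequality, fix an index at which $q$ is maximal, and bound each minimum by the term that is farther from this index.

Next, let $U$ be a random element of $\Z^d$ with law $p$ and finite entropy. We use the chain rule, then condition on more coordinates, and apply~\eqref{eq:one_dim} to the conditional laws:
\begin{equation}\label{eq:han}
H(U)\geq\sum_{j=1}^dH\big(U_j\mid(U_i)_{i\neq j}\big)\geq\sum_{j=1}^d\sum_{n\in\Z^d}\min\{p(n),p(n+e_j)\}.
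\end{equation}
The inequality between the outer terms holds trivially if $H(U)=\infty$. Apply it to $p(n)=f(y_0+mn)/\bar f(y_0)$, multiply by $\bar f(y_0)$, and sum over representatives $y_0$ of $\T$. This gives
\[
\sum_yf(y)\log\frac{\bar f(y)}{f(y)}\geq\sum_{j=1}^d\sum_y\min\{f(y),f(y+me_j)\}.
\]
By the Lipschitz property, the minimum on the right-hand side is at least $e^{-\gamma\lceil m/2\rceil}f(y+\lfloor m/2\rfloor e_j)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{theo:sharp}]
Let $h:=h_1(m,d)>0$ and let $X$ be as in~\eqref{eq:slow_growth}. Fix $\eta\in(0,1]$ and put
\[
\beta:=(1+\eta)h,\qquad M:=1+1/\eta,\qquad g(y):=\exp\Big(-\beta\min_{x\in X}\|y-x\|_1\Big).
\]
The set $X+tB$ consists of all points at $\ell^1$-distance at most $t$ from $X$. Hence, by~\eqref{eq:slow_growth},
\begin{equation}\label{eq:mass}
\sum_yg(y)=(1-e^{-\beta})\sum_{t\geq0}e^{-\beta t}|X+tB|\leq\frac{1-e^{-\beta}}{1-e^{-\eta h}}\,|X|\leq M|X|.
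\end{equation}
In the last step we used that $(1-e^{-x})/x$ is decreasing.

Define $w:=g/\bar g\in(0,1]$ and $f:=gw^\eta$. The factor $w^\eta$ damps $g$ at those places where many of its translates overlap. Both $\log g$ and $\log\bar g$ are $\beta$-Lipschitz, so $\log f$ is $\gamma$-Lipschitz with $\gamma:=(1+2\eta)\beta$. We now estimate the two sums appearing in Lemma~\ref{lem:overlap}.

Since $\bar f\leq\bar g$, we have $\bar f/f\leq w^{-1-\eta}$. Together with $w^\eta\log(1/w)\leq1/\eta$ and~\eqref{eq:mass}, this yields
\[
\sum_yf(y)\log\frac{\bar f(y)}{f(y)}\leq(1+\eta)\sum_yg(y)\,w(y)^\eta\log\frac1{w(y)}\leq M^2|X|.
\]
On the other hand, admissibility of $X$ implies that $\sum_{x\in X}\bar g(x)\leq\sum_yg(y)\leq M|X|$. Recalling that $g=1$ on $X$ and using Jensen's inequality, we obtain
\[
\sum_yf(y)\geq\sum_{x\in X}\bar g(x)^{-\eta}\geq M^{-\eta}|X|\geq|X|/M .
\]
Lemma~\ref{lem:overlap} now shows that $d\,e^{-\gamma\lceil m/2\rceil}\leq M^3$, that is,
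\[
\lceil m/2\rceil\,h\geq\frac{\log d-3\log(1+1/\eta)}{(1+\eta)(1+2\eta)} .
\]
The choice $\eta=1/\log d$ gives $\lceil m/2\rceil\,h\geq\log d-3\log\log d-C$.
\end{proof}

\appendix

\section{Pl\"unnecke's inequality}\label{app:plunnecke}

The form of Pl\"unnecke's inequality needed in Section~\ref{sec:lower} is due to Petridis~\cite{Petridis}. It is important for Section~\ref{subsec:sharp} that one subset works for all $t$.

\begin{theorem}\label{theo:plunnecke}
Let $A$ and $B$ be nonempty finite subsets of an abelian group such that $|A+B|\leq\alpha|A|$. Then, there is a nonempty set $X\subset A$ such that $|X+tB|\leq\alpha^t|X|$ for every $t\in\N$, where $tB$ is the $t$-fold sumset of $B$.
\end{theorem}

\section{Entropy}\label{app:entropy}

The entropy of a discrete random variable $U$ with law $p$ is $H(U)=-\sum_up(u)\log p(u)$. For variables of finite entropy, $H(U\mid Y)=H(U,Y)-H(Y)$ and $I(U;U'\mid Y)=H(U\mid Y)-H(U\mid U',Y)$. We used the chain rule, the inequality $H(U\mid U',Y)\leq H(U\mid Y)$, the strict concavity of $H$ as a function of the law, and the bound $H(U)\leq\log n$ for a variable taking at most $n$ values. All of these can be found in~\cite[Chapter~2]{CT}. The first inequality in~\eqref{eq:han} is a form of Han's inequality.

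\end{document}
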